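# A short proof of the differential and functional equations for the Hörmander–Bernhardsson function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko, Ortega-Cerdà, Radchenko and Seip factored the Hörmander–Bernhardsson extremal function as $\Phi(z)\Phi(-z)$ and characterized $\Phi$ both by a differential equation and by a functional equation. We give a short, self-contained proof of their full theorem. One explicit test function places $\Phi$, up to an exponential factor, in a certain vector space. Liouville's theorem shows that this space is a line, and both equations follow. No information on the distribution of the zeros is needed beyond Hadamard's theorem. The argument also answers a uniqueness question raised by those authors.

## 1. Introduction

Let $PW^1$ be the space of entire functions of exponential type at most $\pi$ that are integrable on $\mathbb R$, and put
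$$\frac1C=\inf\{\|f\|_{L^1(\mathbb R)}: f\in PW^1,\ f(0)=1\}.$$
The infimum is attained by a unique function, which has the form
$$\varphi(z)=\prod_{n\ge1}\Big(1-\frac{z^2}{\tau_n^2}\Big),\qquad 0<\tau_1<\tau_2<\cdots \tag{1}$$
(see [7, 3]; a proof is recalled in Section 2). Set
$$\Phi(z)=\prod_{n\ge1}\Big(1+(-1)^n\frac z{\tau_n}\Big),\qquad L=\Phi'(0)=\sum_{n\ge1}\frac{(-1)^n}{\tau_n},$$
so that $\varphi(z)=\Phi(z)\Phi(-z)$. The following is the main theorem of Bondarenko, Ortega-Cerdà, Radchenko and Seip [2, Theorem 1.1].

**Theorem 1.** *The function $\Phi$ solves the differential equation*
$$z^2F''(z)+\Big(2z-\frac1{2C}\Big)F'(z)+\Big(\frac{\pi^2}4z^2+\frac{L}{2C}\Big)F(z)=0 \tag{2}$$
*and the functional equation*
$$F(z)e^{\frac1{4Cz}}=\frac{e^{-i\frac\pi4+i\frac\pi2z}F\big(\frac1{2\pi iCz}\big)+e^{i\frac\pi4-i\frac\pi2z}F\big(-\frac1{2\pi iCz}\big)}{2\sqrt{\pi C}\,z},\qquad z\ne0. \tag{3}$$
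*Conversely, every entire solution of either (2) or (3) is a constant multiple of $\Phi$.*

### Previous proofs

The proof in [2] has five stages.

1. It starts from the theorem of a separate paper [1], that $(n+\frac12-\tau_n)\in\ell^2$.
2. A distributional summation formula, an interpolation formula and two-sided bounds for $\Phi$ give a quadratic differential identity.
3. That identity and estimates for a cardinal series give (2).
4. A symmetry of (2) gives (3), whose constants are determined from the asymptotics of $\tau_n$.
5. Uniqueness for (3) follows from a numerical contraction estimate for a nonlinear map on sequences of zeros.

In 2026, Gorbachev [5, 6] and Gonçalves, Radchenko and Ramos [4] extended the quadratic identity and the differential equation to higher dimensions. In dimension one, [4] and [6] prove (2) without stage 1, and [4] shortens stage 2 considerably. Both then show, by estimating logarithmic derivatives, that an unknown entire coefficient in the equation is a polynomial. They find its leading term from the density of the zeros. Littmann [9] has related $C$ and $L$ to a Painlevé equation by Riemann–Hilbert analysis.

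The main theorems of these papers do not include (3) or its converse. (The "functional equation" of [6] is the quadratic identity.) The simplest previous route to all of Theorem 1 that I know is therefore [4] for (2), followed by stages 1, 4 and 5.

### What is new

We prove Theorem 1 directly from the extremal problem, using three short lemmas. The proof needs no asymptotics or density of the zeros, no summation or interpolation formula, no estimate of logarithmic derivatives and no contraction argument. Its only numerical input is the trivial bound $C\le1$.

The main idea is to introduce an involution $T$ and a class of functions $\mathcal E$ such that (3) reads $Tu=u$ with $u\in\mathcal E$. We then relax this equation to the condition $Tu\in\mathcal E$. The relaxed condition is only a growth condition, so it is easy to verify. It nevertheless determines $u$ up to a scalar.

The method also proves the following statement, which is left open at the end of [2, §5].

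**Theorem 2.** *Let $a,b\in\mathbb C\setminus\{0\}$, and let $\kappa_\pm\in\mathbb C$ satisfy $\kappa_+^2-\kappa_-^2=\frac{ia}{2b}$. The entire solutions of*
$$ze^{\frac a{2z}}F(z)=\kappa_+e^{-ibz}F\Big(\frac{ia}{2bz}\Big)+\kappa_-e^{ibz}F\Big(-\frac{ia}{2bz}\Big) \tag{4}$$
*form a space of dimension at most one. Every nonzero entire solution is an eigenfunction of*
$$\mathcal L_{a,b}F=z^2F''+(2z-a)F'+b^2z^2F.$$

Finally, the $\ell^2$ property of the zeros, which was the starting point of [2], becomes a corollary (Section 6).

**Borrowed ideas.** The factor $e^{a/(2z)}$, the Wronskian $W$ and the commutation relation in Section 3 come from [2]. So does the remark that one-dimensionality would yield eigenfunctions. Exponentiating the Cauchy transform of a sign function is Markov's classical device [8]; a polynomial version, due to Peherstorfer, is used in [9]. Gorbachev [6] uses the Cauchy transform of $(\operatorname{sgn}\varphi)'$ together with its spectral gap. Everything we need from these sources is proved below.

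## 2. Standard facts

Throughout, $z=x+iy$.

**A pointwise bound.** By the Paley–Wiener theorem, the Fourier transform of $f\in PW^1$ vanishes outside $[-\pi,\pi]$. Fourier inversion gives
$$|f(z)|\le\frac{\|f\|_1}{2\pi}\int_{-\pi}^{\pi}e^{-\xi y}\,d\xi=\|f\|_1\,\frac{\sinh\pi y}{\pi y}. \tag{5}$$
In particular, $C\le1$.

**The first variation.** An extremal function $\varphi$ exists by (5), Montel's theorem and Fatou's lemma. It is real on $\mathbb R$, since otherwise $\frac12\big(\varphi(z)+\overline{\varphi(\bar z)}\big)$ would have smaller norm. Put $s=\operatorname{sgn}\varphi$ on $\mathbb R$. For $f\in PW^1$ real on $\mathbb R$, differentiate $\|\varphi+\varepsilon(f-f(0)\varphi)\|_1$ at its minimum $\varepsilon=0$, using dominated convergence. Extending the result by linearity, we get
$$\int_{\mathbb R}f(t)s(t)\,dt=\frac{f(0)}C\qquad\text{for all }f\in PW^1. \tag{6}$$

**The product (1).** We include the argument for completeness. If $\varphi$ had a nonreal or multiple zero $w$, then $f(t)=t^2\varphi(t)/((t-w)(t-\bar w))$ would violate (6). So every extremal function has only real simple zeros.

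If $\psi$ is another extremal function, (6) gives $\int\psi s=\|\psi\|_1$. Thus $\psi$ has the same sign as $\varphi$, hence the same zeros, and $\psi=e^{\alpha z}\varphi$ by Hadamard's theorem. The average $\frac12(1+e^{\alpha z})\varphi$ is extremal too, so $1+e^{\alpha z}$ has no zeros, and $\alpha=0$. Therefore $\varphi$ is unique, and so it is even. Hadamard's theorem now gives (1), with $\sum\tau_n^{-2}<\infty$. The product is infinite because $\varphi$ is integrable.

**Growth of $\Phi$.** The alternating series $L$ converges, and $\Phi(z)=e^{Lz}\prod(1+w_n)e^{-w_n}$ with $w_n=(-1)^nz/\tau_n$. Hence $\Phi$ is entire. Since $|(1+w)e^{-w}|\le e^{|w|^2/2}$, there is a constant $K$ such that
$$|\Phi(z)|\le e^{K(1+|z|^2)}. \tag{7}$$

## 3. A space of dimension at most one

In this section $a,b,\kappa_\pm$ are as in Theorem 2, and
$$c=\frac{ia}{2b}=\kappa_+^2-\kappa_-^2 .$$
For $u$ holomorphic on $\mathbb C\setminus\{0\}$, define
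$$\begin{aligned}
Tu(z)&=z^{-1}\big(\kappa_+u(c/z)+\kappa_-u(-c/z)\big),\\
Du(z)&=(z^2u'(z))'+b^2\big(z^2+c^2/z^2\big)u(z),\\
W_u(z)&=z^2\big(u'(z)u(-z)+u(z)u'(-z)\big).
\end{aligned}$$
These satisfy
$$T^2=I,\qquad W_{Tu}(z)=W_u(c/z),\qquad DT=TD. \tag{8}$$

To check the first two identities, attach to $u$ the column vector $\mathbf u(z)=(u(z),u(-z))^{\mathsf T}$, so that $W_u=z^2\det(\mathbf u',\mathbf u)$. The vector attached to $Tu$ is $z^{-1}M\mathbf u(c/z)$, where
$$M=\begin{pmatrix}\kappa_+&\kappa_-\\-\kappa_-&-\kappa_+\end{pmatrix},\qquad M^2=cI,\qquad\det M=-c .$$
This gives $T^2=I$, and also
$$W_{Tu}(z)=(-c)(-c/z^2)\det(\mathbf u',\mathbf u)(c/z)=W_u(c/z).$$
For the third identity, expand $u$ in a Laurent series. The map $u\mapsto(z^2u')'$ multiplies both $z^n$ and $z^{-n-1}$ by $n(n+1)$, and $T$ sends $z^n$ to a multiple of $z^{-n-1}$. The multiplier $z^2+c^2/z^2$ is invariant under $z\mapsto\pm c/z$. So both parts of $D$ commute with $T$.

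Now let
$$\mathcal E=\{e^{a/(2z)}F(z): F\text{ entire}\},\qquad V=\{u\in\mathcal E: Tu\in\mathcal E\}.$$
For $u=e^{a/(2z)}F$ we have $u(\pm c/z)=e^{\mp ibz}F(\pm c/z)$, so equation (4) says exactly that $Tu=u$. Differentiating, and using $b^2c^2=-a^2/4$, we also get
$$Du=e^{a/(2z)}\mathcal L_{a,b}F, \tag{9}$$
$$W_u(z)=z^2\big(F'(z)F(-z)+F(z)F'(-z)\big)-aF(z)F(-z). \tag{10}$$

**Lemma 3.** *The space $V$ is invariant under $T$ and $D$, and $\dim V\le1$.*

*Proof.* Invariance follows from (8), because $D\mathcal E\subset\mathcal E$ by (9).

Let $u=e^{a/(2z)}F\in V$. By (10), both $W_u(z)$ and $W_{Tu}(z)=W_u(c/z)$ extend to entire functions. So $W_u$ is entire and bounded at infinity. By Liouville's theorem,
$$W_u\equiv W_u(0)=-aF(0)^2 .$$
Suppose that $F(0)=0$ but $F\not\equiv0$. Then $W_u\equiv0$, which says that
$$\frac{u(z)}{u(-z)}=e^{a/z}\frac{F(z)}{F(-z)}$$
is constant. This is impossible, because $e^{a/z}$ has an essential singularity at $0$. Hence the linear functional $u\mapsto F(0)$ is injective on $V$. ∎

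*Proof of Theorem 2.* If $F$ is an entire solution of (4), then $u=e^{a/(2z)}F$ satisfies $Tu=u$, so $u\in V$. Apply Lemma 3 and (9). ∎

## 4. The extremal function gives an element of $V$

From now on, take
$$a=\frac1{2C},\qquad b=\frac\pi2,\qquad\kappa=\frac1{2\sqrt{\pi C}},\qquad\kappa_\pm=e^{\pm i\pi/4}\kappa .$$
Then $\kappa_+^2-\kappa_-^2=2i\kappa^2=ia/\pi=c$, as required, and (4) is equation (3). Put
$$A(z)=e^{a/(2z)}\Phi(z)\in\mathcal E,\qquad\text{so that}\qquad A(z)A(-z)=\varphi(z).$$
Extremality enters through the next lemma.

**Lemma 4.** *For $y>0$ we have $iA(z)/A(-z)=e^{h(z)}$, where*
$$|h(z)|\le\frac{\pi/2+ay/|z|^2}{\sinh\pi y}. \tag{11}$$

*Proof.* Define
$$h(z)=\frac az+\int_0^\infty\frac{z\,s(t)}{t^2-z^2}\,dt .$$
On the positive axis, $s=-1$ on the intervals $(\tau_{2j-1},\tau_{2j})$, and $s=1$ almost everywhere else. Moreover,
$$\int_0^\infty\frac{z\,dt}{t^2-z^2}=\frac{i\pi}2,\qquad
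\exp\Big(-\int_\alpha^\beta\frac{2z\,dt}{t^2-z^2}\Big)=\frac{(1-z/\alpha)(1+z/\beta)}{(1+z/\alpha)(1-z/\beta)} .$$
Take $(\alpha,\beta)=(\tau_{2j-1},\tau_{2j})$ and multiply over $j$. This gives
$$e^{h(z)}=ie^{a/z}\frac{\Phi(z)}{\Phi(-z)}=\frac{iA(z)}{A(-z)}.$$

To estimate $h$, fix $z$ and let
$$k(t)=\frac{2y}{\sinh2\pi y}\cdot\frac{\sin\pi(t-\bar z)}{(t-\bar z)(t-z)} .$$
The only pole of $k$ is at $t=z$, and it is simple with residue $1$. For real $t$ we have $|\sin\pi(t-\bar z)|\le\cosh\pi y$, so
$$|k(t)|\le\frac1{\sinh\pi y}\cdot\frac y{|t-z|^2}. \tag{12}$$
The poles cancel in
$$f(t)=\Big(\frac1{t-z}-k(t)\Big)+\Big(\frac1{-t-z}-k(-t)\Big)=\frac{2z}{t^2-z^2}-k(t)-k(-t).$$
Thus $f$ is entire, of type at most $\pi$, and $O(t^{-2})$ on $\mathbb R$. So $f\in PW^1$. Since $s$ is even, (6) reads
$$4\Big(h(z)-\frac az\Big)-2\int_{\mathbb R}k(t)s(t)\,dt=2a\Big(-\frac2z-2k(0)\Big).$$
That is,
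$$h(z)=\frac12\int_{\mathbb R}k(t)s(t)\,dt-ak(0).$$
Now (11) follows from (12) and $\int_{\mathbb R}y|t-z|^{-2}\,dt=\pi$. ∎

**Lemma 5.** $A\in V$.

*Proof.* Let
$$R(z)=e^{-i\pi z/2}\big(A(z)+iA(-z)\big),\qquad z\ne0 .$$
Since $\kappa_+=i\kappa_-$ and $-i\pi c=a$, we have
$$TA(z)=e^{a/(2z)}\cdot\kappa_-\frac{R(-c/z)}z .$$
It therefore suffices to show that $R$ is holomorphic at $\infty$ and vanishes there.

Let $y\ge1$. The following estimates are uniform in $x$. By (11), $h(z)=O(e^{-\pi y})$. Hence, by (5),
$$|A(\pm z)|=\big|\varphi(z)e^{\pm h(z)}\big|^{1/2}=O\big(y^{-1/2}e^{\pi y/2}\big).$$
It follows that
$$\begin{aligned}
R(z)&=ie^{-i\pi z/2}A(-z)\big(1-e^{h(z)}\big)=O(y^{-1/2}),\\
R(-z)&=e^{i\pi z/2}\big(A(-z)+iA(z)\big)=O(y^{-1/2}).
\end{aligned}$$
So $R(z)=O(|y|^{-1/2})$ whenever $|y|\ge1$.

In particular, $R$ is bounded on the boundaries of the two half-strips $\{\pm x\ge1,\ |y|\le1\}$. By (7) and the Phragmén–Lindelöf principle, it is bounded inside them as well. (Apply the maximum principle to $R(z)e^{-\varepsilon\cosh z}$ and let $\varepsilon\downarrow0$.) Thus $R$ is bounded near $\infty$, so the singularity there is removable. Finally, $R(\infty)=\lim_{y\to\infty}R(iy)=0$. ∎

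## 5. Proof of Theorem 1

By Lemmas 3 and 5, $V=\mathbb CA$, and this line is invariant under $D$ and $T$.

**The differential equation.** We have $DA=\lambda A$ for some $\lambda$. By (9), this means $\mathcal L_{a,b}\Phi=\lambda\Phi$. Setting $z=0$ gives $\lambda=-a\Phi'(0)=-L/(2C)$. This is (2).

**The functional equation.** Since $T^2=I$, we have $TA=\pm A$, and we must exclude the minus sign. Let $z_0=\sqrt2\,\kappa_+=(1+i)\kappa$. Then $c/z_0=z_0$ and $A(z_0)\ne0$, so
$$\frac{TA(z_0)}{A(z_0)}=\frac1{\sqrt2}\Big(1-i\frac{A(-z_0)}{A(z_0)}\Big)=\frac{1+e^{-h(z_0)}}{\sqrt2}.$$
If this were $-1$, then $e^{-h(z_0)}$ would be negative, forcing $|h(z_0)|\ge\pi$. But (11) and $\sinh\pi y\ge\pi y$ give
$$|h(z_0)|\le\frac1{2\kappa}+\frac a{2\pi\kappa^2}=\sqrt{\pi C}+1\le\sqrt\pi+1<\pi .$$
Hence $TA=A$. This is (3).

**The converses.** By Theorem 2, every entire solution of (3) is a multiple of $\Phi$.

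If $F$ is an entire solution of (2), then so is $G=F-F(0)\Phi$, and $G(0)=0$. Suppose that $G=gz^m+O(z^{m+1})$ with $g\ne0$ and $m\ge1$. Substituting $G$ into the left side of (2) gives $-amgz^{m-1}+O(z^m)$, which is not identically zero. So $G\equiv0$ and $F=F(0)\Phi$. ∎

## 6. The zeros, as a corollary

**Corollary 6.** *We have $\tau_n=n+\frac12+O(1/n)$. In particular, $(n+\frac12-\tau_n)\in\ell^2$.*

This is known from [1, 2]. We include it to show that the input of the original proof is an easy consequence of the present one.

*Proof.* By (3), as $z\to\infty$,
$$z\Phi(z)=2\kappa\cos\tfrac\pi2\big(z-\tfrac12\big)+O\big(e^{\pi|y|/2}/|z|\big).$$
So each zero $(-1)^{n+1}\tau_n$ of $\Phi$ lies within $O(1/\tau_n)$ of the set $\frac32+2\mathbb Z$.

Let $N$ be a large integer. On the boundary of the square $\max(|x|,|y|)\le2N$, the cosine has modulus at least $\frac14e^{\pi|y|/2}$, and it has $2N$ zeros inside. By Rouché's theorem, $\Phi$ has exactly $2N-1$ zeros in this square and none on its boundary. Applying this to $N$ and $N+1$ gives
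$$2N<\tau_{2N}<\tau_{2N+1}<2N+2 .$$
Combined with the first paragraph, this gives $\tau_{2N}=2N+\frac12+O(1/N)$ and $\tau_{2N+1}=2N+\frac32+O(1/N)$. ∎
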